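# An Infeld–Plebański relation for Coulomb-interacting particles and its sharp lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Infeld–Plebański relation for the driven Fock–Darwin Hamiltonian to $N$ particles with Coulomb repulsion of arbitrary fixed strength. As the squeezing parameter $r$ tends to infinity, the wave function of any squeezed state becomes the non-interacting one multiplied by a phase that does not depend on the state. For two particles, this holds precisely on time intervals of length $o(e^r)$. For three or more, it holds precisely on intervals of length at most $e^{r+o(r)}$. We give the phase in closed form up to times of order $e^r$, derive the law that ends the relation, and obtain the corresponding result for Wigner functions.

## I. Introduction

The motion of a charge in a uniform magnetic field and a parabolic well has been studied since Darwin and Fock [1]. For one particle the problem is linear, but a quantum dot or an ion trap usually holds several. For $N$ particles of charge $-e$ and mass $m$ in a plane, with a normal magnetic field and a homogeneous electric field, the Fock–Darwin (FD) Hamiltonian is

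$$
\hat H(t)=\sum_{j=1}^N\Big[\frac{(\hat p_j+\frac e2B\times\hat x_j)^2}{2m}+\frac{m\omega_0^2}{2}\hat x_j^2+eE(t)\cdot\hat x_j\Big]+\lambda W(\hat x),\qquad W(x)=\sum_{i<j}\frac1{|x_i-x_j|}. \tag{1}
$$

Infeld and Plebański [2] showed that the evolution of a squeezed oscillator state follows from that of the unsqueezed state by a dilation, a change of time and a phase. Santos, Peres and Lopes dos Santos [3] extended this relation to (1) with $N=1$.

The symmetry behind the relation is Niederer's [4]. Its translational part survives any interaction that depends only on distances, as shown by Kohn and Dobson [5]. Its squeezing part survives for scale-invariant interactions, as found by Pitaevskii and Rosch and by Castin [6]. For other interactions, the transformation produces a time-dependent coupling, and exact scaling solutions are obtained by modulating the coupling to compensate [7]. This excludes a fixed Coulomb charge.

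Several works go beyond exact scale invariance. Bauch *et al.* [8] computed the breathing mode of Coulomb systems, and Maki and Zhou [9] studied expansions near scale-invariant points. Kulkarni and Sabhapandit [10] recently described the exact breathing of classical power-law gases that start from an equilibrium crystal. Closest to our setting are the results of Carles and of Carles, Mauser and Stimming [11]. They follow solutions of trapped nonlinear Schrödinger and Hartree equations through a fixed number of focusing events.

Here we treat the full many-body problem, with arbitrary fixed $N$, $\lambda>0$ and unsqueezed state, through exponentially many focusing events. We prove that at strong squeezing the interaction only multiplies the formulae of [3] by a phase, and we determine for how long this is true. The relation lasts longer for $N\ge3$ than for $N=2$, because a third particle makes the other two miss each other by a growing distance.

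The logarithmic phase gained in one Coulomb collision is due to Dollard, and the use of a momentum-space Hamilton–Jacobi equation for such phases goes back to Hörmander [12]. Our contribution is the control of the repeated collisions and the resulting sharp lifetimes.

Section II derives the relation and shows that its lifetimes cannot be improved. Section III treats the Wigner function, and Section IV contains our conclusions. Appendices A and B prove the classical and quantum estimates for $N\ge3$. Appendix C treats $N=2$.

## II. Evolution of squeezed states under the interacting FD Hamiltonian

Let $\omega_L=eB/m$ and $\omega_R^2=\omega_0^2+\omega_L^2/4$, and take units $\hbar=m=\omega_R=1$. For $v\in\mathbb R^{2N}$ write $v_{ij}=v_i-v_j$. A tilde denotes the momentum representation. With $\hat h=(\hat p^2+\hat x^2)/2$, the Hamiltonian is

$$
\hat H=\hat h+\tfrac12\omega_L\hat L_z+eE\cdot\textstyle\sum_j\hat x_j+\lambda W,
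$$

where $\hat h+\lambda W$ is a sum of quadratic forms. All our constructions respect permutations, so they apply to bosons and fermions.

Let $\hat S_r=e^{ir(\hat x\cdot\hat p+\hat p\cdot\hat x)/2}$ be the squeezing operator, and put $\varepsilon=e^{-r}$. Given any classical one-particle trajectory $x_c(t),p_c(t)$ in the external fields, define

$$
\hat G(t)=e^{-\frac{iNe}2\int_0^tE\cdot x_c\,dt'}\;e^{i\sum_j(p_c\cdot\hat x_j-x_c\cdot\hat p_j)}\;e^{-i\omega_Lt\hat L_z/2}. \tag{2}
$$

The initial state is $\Psi(0)=\hat G(0)\hat S_r\psi_0$, where $\psi_0$ is any normalised state. For $\lambda=0$, the result of [3] applied to each particle gives $\Psi^0(t)=\hat G(t)e^{-it\hat h}\hat S_r\psi_0$, that is,

$$
\Psi^0(x,t)=\mu^{-N}\exp\Big[i\theta+ip_c\cdot\sum_jx_j+\frac{i\dot\mu}{2\mu}|x-x_c|^2\Big]\,\psi\Big(\frac{\mathcal R_t^{-1}(x-x_c)}{\mu},\tau\Big). \tag{3}
$$

Here $\psi(\tau)=e^{-i\tau\hat h}\psi_0$, and

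$$
\mu^2=\varepsilon^2\cos^2t+\varepsilon^{-2}\sin^2t,\qquad\tau=\int_0^t\frac{dt'}{\mu^2},\qquad\theta=-\frac N2\Big(p_c\cdot x_c+e\int_0^tE\cdot x_c\,dt'\Big).
$$

The shift by $x_c$ and the rotation $\mathcal R_t$ through $\omega_Lt/2$ act on every particle.

Since $\hat G$ commutes with $W$, it also removes the fields when $\lambda\neq0$. Hence, exactly,

$$
\Psi(t)=\hat G(t)e^{-it\hat h}\hat S_r\chi_t,\qquad\chi_t=\hat S_r^\dagger e^{it\hat h}e^{-it(\hat h+\lambda W)}\hat S_r\psi_0, \tag{4}
$$

and $\chi_t$ obeys

$$
i\partial_t\chi_t=\frac\lambda\varepsilon W(\hat X)\chi_t,\qquad\hat X=c\,\hat x+s\,\hat p,\qquad c=\cos t,\quad s=\varepsilon^{-2}\sin t. \tag{5}
$$

We shall use the slow variables

$$
\sigma=\frac{2\lambda\varepsilon t}{\pi},\qquad\ell=1+r\varepsilon t,\qquad\kappa=\frac{1+\ln\ell}{r}.
$$

The following picture motivates our construction. The generator in (5) integrates to about $4\lambda r\varepsilon W(\hat p)$ in each half period. The accumulated phase displaces $x$ to about $2r\sigma\nabla W(p)$. The pair $ij$ therefore collides with an angular momentum proportional to $r\sigma m_{ij}$, where

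$$
m_{ij}(p)=p_{ij}\wedge(\nabla W(p))_{ij}=\sum_{k\ne i,j}(p_{ij}\wedge p_{ik})\big(|p_{jk}|^{-3}-|p_{ik}|^{-3}\big). \tag{6}
$$

For $N=2$ this vanishes. For $N\ge3$ it is real analytic on the connected set of distinct momenta, and it diverges when $p_k$ approaches $p_i$ transversally to $p_{ij}$. Its zeros thus form a null set. Consequently, the open set $\mathcal G$ on which all $p_{ij}$ and $m_{ij}$ are non-zero has full measure.

Suppose first that $N\ge3$. Let $x(t,q),p(t,q)$ be the trajectory starting at $x=0$, $p=q$ under the smooth classical Hamiltonian

$$
\mathcal H(t,x,p)=\frac\lambda\varepsilon\sum_{i<j}w(cx_{ij}+sp_{ij}),\qquad w(y)=(1+|y|^2)^{-1/2}. \tag{7}
$$

The smoothing enters only this auxiliary problem. We define a real phase by

$$
\Phi(t,p)=-\int_0^t(\mathcal H+x\cdot\dot p)\,dt', \tag{8}
$$

integrated along the trajectory that reaches $p$ at time $t$ and whose initial momentum $q$ is nearest to $p$. If there is no unique such trajectory, we set $\Phi=0$. This function is independent of $\psi_0$ and invariant under common translations and rotations of the $p_j$.

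Fix a compact set $K\subset\mathcal G$. Appendix A shows that there is an $\alpha\in(0,\frac14]$ such that, for large $r$ and $0\le t\le e^{(1+\alpha)r}$,

$$
\|p(t,q)-q\|_{C^{20}}+\ell^{-1}\|x(t,q)-2r\sigma\nabla W(q)\|_{C^{20}}\le C\kappa \tag{9}
$$

for $q$ in a neighbourhood of $K$. Moreover, $\Phi$ is smooth near $K$, with $\nabla\Phi=-x$. Throughout, constants may depend on $N$, $\lambda$, $K$ and $\psi_0$, but not on $r$, $t$ or the fields. The exponent $\alpha$ does not depend on $\psi_0$.

Let $\tilde\psi_0$ be smooth and supported in $K$. Appendix B proves that, for the same times,

$$
\|\tilde\chi_t-a_te^{i\Phi}\|\le Cr^{-1/2},\qquad a_t(p(t,q))=\tilde\psi_0(q)\,\big|\det\partial_qp(t,q)\big|^{-1/2}. \tag{10}
$$

By (9), we also have $\|a_t-\tilde\psi_0\|\le C\kappa$.

For $N=2$, let $\hat l$ be the modulus of the relative angular momentum, and put $\gamma_l=\Gamma'(l+\frac12)/\Gamma(l+\frac12)$. Appendix C proves that, for every $\psi_0$ and uniformly for bounded $\sigma$,

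$$
\tilde\chi_t=\exp\Big(-\frac{i\sigma}{|p_{12}|}\big[2r+\ln(2|p_{12}|^2)-\gamma_{\hat l}\big]\Big)\tilde\psi_0+o(1). \tag{11}
$$

In this case we define $\Phi=-2r\sigma W(p)$.

Call the time windows $[0,T_r]$ *admissible* if, as $r\to\infty$,

$$
T_re^{-r}\to0\quad(N=2),\qquad\limsup\frac{\ln T_r}{r}\le1\quad(N\ge3). \tag{12}
$$

On such windows, $\sigma\to0$ in the first case and $\kappa\to0$ in the second. Equations (10) and (11) then give

$$
\sup_{0\le t\le T_r}\big\|\chi_t-e^{i\Phi(t,\hat p)}\psi_0\big\|\longrightarrow0. \tag{13}
$$

The states allowed in (10) are dense, because $\mathcal G$ has full measure. Both operators in (13) are unitary, so (13) holds for every $\psi_0$.

It remains to move the phase to the left in (4). Under $e^{-it\hat h}\hat S_r$, the operator $\varepsilon\hat x/\sin t$ corresponds to $\hat p+u\hat x$ with $u=\varepsilon^2\cot t$. Likewise, $\varepsilon\hat p/\cos t$ corresponds to $\hat p+u\hat x$ with $u=-\varepsilon^2\tan t$. Now $\hat p+u\hat x=e^{-iu\hat x^2/2}\hat p\,e^{iu\hat x^2/2}$. For the smooth states above (supported away from $p_{12}=0$ if $N=2$), this implies

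$$
\big\|\big(e^{i\Phi(t,\hat p+u\hat x)}-e^{i\Phi(t,\hat p)}\big)\psi_0\big\|\le\frac{|u|}2\big(\|\hat x^2\psi_0\|+\|\hat x^2e^{i\Phi(t,\hat p)}\psi_0\|\big)\le C|u|\ell^2.
$$

This tends to zero when $|u|\le\varepsilon$, and density again extends the conclusion to all states. Finally, the invariance of $\Phi$ lets the phase commute with $\hat G$.

We have arrived at our main result. *For every $N\ge2$, $\lambda>0$ and $\psi_0\in L^2(\mathbb R^{2N})$,*

$$
\Psi(x,t)=e^{i\Phi(t,\,\varepsilon x/\sin t)}\,\Psi^0(x,t)+o(1)\qquad\text{if }|\sin t|\ge\varepsilon, \tag{14}
$$

$$
\tilde\Psi(p,t)=e^{i\Phi(t,\,\varepsilon p/\cos t)}\,\tilde\Psi^0(p,t)+o(1)\qquad\text{if }|\cos t|\ge\varepsilon. \tag{15}
$$

*The errors tend to zero in norm as $r\to\infty$, uniformly on admissible windows and in the external fields.* At every instant at least one of the two formulae applies. When the interaction is absent, $\Phi$ and the errors vanish, and one recovers the two relations of [3].

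For $N\ge3$ and bounded $\sigma$, Appendix A evaluates the phase, locally uniformly on $\mathcal G$:

$$
\Phi(t,p)=-\sigma\sum_{i<j}\frac1{|p_{ij}|}\Big[2r+1+\ln\frac{2|p_{ij}|^2}{r\sigma|m_{ij}(p)|}\Big]+o(1). \tag{16}
$$

Through $m_{ij}$, each term depends on all the particles.

The phase cannot be omitted. If $r\sigma\to b<\infty$, then (11), (13) and (16) give $\chi_t\to e^{-2ibW(\hat p)}\psi_0$ for all $N\ge2$. For $b>0$ this is never a multiple of $\psi_0$, since the level sets of $W$ are null. Thus, for every state, the unmodified relation (3) holds asymptotically on $[0,T_r]$ if and only if $T_r=o(e^r/r)$.

We now show that *(12) is necessary: on any other windows, (14) and (15) fail for some smooth $\psi_0$, whatever real function replaces $\Phi$.* At $t\in\frac\pi2+\pi\mathbb Z$, the position densities of $\Psi$ and $\Psi^0$ are the images of $|\tilde\chi_t|^2$ and $|\tilde\psi_0|^2$ under one and the same affine map. The same holds for the momentum densities at $t\in\pi\mathbb Z$. It suffices to show that $|\tilde\chi_t|$ and $|\tilde\psi_0|$ stay apart at such times along a subsequence of $r$.

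For $N=2$, non-admissible windows contain such times with $\sigma\to\sigma_*>0$. Take a state whose dependence on the angle $\varphi$ of $p_{12}$ is $e^{il\varphi}+e^{i(l+2)\varphi}$, with $l\ge0$. By (11), its angular density changes from $1+\cos2\varphi$ to

$$
1+\cos\big(2\varphi+\sigma_*(\gamma_{l+2}-\gamma_l)/|p_{12}|\big).
$$

Since $\gamma_{l+2}>\gamma_l$, the densities differ.

For $N\ge3$, Appendix A shows that, throughout the range of (9),

$$
W(p(t,q))=\frac{W(q)}{1-(\ln\ell)/(2r)}+O(1/r). \tag{17}
$$

Let $K$ be a small ball in $\mathcal G$ together with its permutations. Non-admissible windows contain the times $t=e^{(1+\beta)r}+O(1)$ for some $\beta\in(0,\alpha)$. At these times, (17) multiplies $W$ by $2/(2-\beta)+o(1)$. Choose $\tilde\psi_0$ supported in a part of $K$ on which $W$ varies by a factor less than $1+\beta/4$. Then $a_t$ and $\tilde\psi_0$ have disjoint supports for large $r$. By (10), the true and non-interacting densities become asymptotically disjoint, which proves the claim.

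## III. The Wigner function of an interacting squeezed state

Let $D[\psi]$ denote the Wigner function of $\psi$. The operators to the left of $\chi_t$ in (4) implement affine canonical maps. With $x'=\mathcal R_t^{-1}(x-x_c)$ and $p'=\mathcal R_t^{-1}(p-p_c)$, we therefore obtain

$$
D[\Psi(t)](x,p)=D\big[e^{i\Phi(t,\hat p)}\psi_0\big]\Big(\frac{x'\cos t-p'\sin t}{\varepsilon},\ \varepsilon(x'\sin t+p'\cos t)\Big)+o(1). \tag{18}
$$

The error is uniform in phase space and on admissible windows. This follows from (13) and the bound $|D[\psi]-D[\phi]|\le2\pi^{-2N}\|\psi-\phi\|$ for normalised states.

If $\psi_0$ is the oscillator vacuum, the non-interacting Wigner function is a positive Gaussian [3]. With interaction, at times when $r\sigma\to b\in(0,\infty)$, the limiting state $e^{-2ibW(\hat p)}\psi_0$ is not Gaussian. Only Gaussian pure states have non-negative Wigner functions [13], so $D[\Psi(t)]$ then takes negative values for large $r$.

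At later admissible times, with $\Lambda=2r\sigma\to\infty$, there is a simple limit in the sense of distributions:

$$
\Lambda^{2N}D[\chi_t](\Lambda y,p)\longrightarrow|\tilde\psi_0(p)|^2\,\delta\big(y-\nabla W(p)\big). \tag{19}
$$

To see this, put $f=e^{i\Phi}\tilde\psi_0$. The Fourier transform of the left side is

$$
\int e^{i\zeta\cdot p}\,\overline{f(p+\xi/2\Lambda)}\,f(p-\xi/2\Lambda)\,dp+o(1).
$$

We have $-\nabla\Phi/\Lambda\to\nabla W$ locally uniformly on an open set of full measure, by (9) for $N\ge3$ and by definition for $N=2$. The integral therefore tends to $\int e^{i\zeta\cdot p+i\xi\cdot\nabla W}|\tilde\psi_0|^2dp$, which proves (19).

In this regime, at the focusing times $t\in\pi\mathbb Z$, the positions are asymptotically distributed as $(4\lambda/\pi)\,re^{-2r}t\,\nabla W(p)$, up to a rigid motion, with $p$ drawn from $|\tilde\psi_0|^2$. The waist of the cloud grows linearly in time, although the expanded cloud still has the non-interacting density.

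## IV. Conclusions

At strong squeezing, the Infeld–Plebański relation for the driven FD Hamiltonian survives Coulomb repulsion of any fixed strength. It holds unchanged for times $o(e^r/r)$. With one additional state-independent phase, it holds for times $o(e^r)$ if $N=2$ and up to $e^{r+o(r)}$ if $N\ge3$. All three ranges are sharp.

The results are asymptotic in $r$ at fixed $N$, $\lambda$ and $\psi_0$. We do not claim that the rate in (10) is optimal or uniform in $N$.

## Appendix A: The classical trajectories

**Proof of (9).** Let $K'\subset\mathcal G$ be a closed $2d$-neighbourhood of $K$. For a small fixed $\eta$, consider the tube of points $(x,p)$ satisfying

$$
|p-q|\le\eta,\qquad|x-2r\sigma\nabla W(q)|\le\eta\ell\qquad\text{for some }q\in K'.
$$

Put $R=\ell+|s|$. Our times satisfy $\ell\le\varepsilon^{-1}$, so $|c|\ell+|s|\ge R/2$. The vectors $q_{ij}$ and $(\nabla W(q))_{ij}$ are linearly independent, uniformly on $K'$. For small $\eta$ we therefore have, in the tube,

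$$
C^{-1}R\le1+|cx_{ij}+sp_{ij}|\le CR. \tag{A1}
$$

Set $g=\lambda/(\varepsilon R)$ and $\nu=1/(\varepsilon R^2)$. We claim that, in the tube and for all multi-indices $a,b$,

$$
\mathcal H=gW(p)+\mathcal H_1,\qquad|\partial_x^a\partial_p^b\mathcal H_1|\le C_{ab}\,\nu\,\ell^{1-|a|}. \tag{A2}
$$

Indeed, (A1) gives $|\partial_x^a\partial_p^b\mathcal H|\le C\varepsilon^{-1}R^{-1-|a|}$. This proves (A2) if $a\ne0$, and also if $|s|$ is at most a fixed multiple of $\ell$. For larger $|s|$, write

$$
w(cx_{ij}+sp_{ij})=|s|^{-1}\big(s^{-2}+|p_{ij}+cx_{ij}/s|^2\big)^{-1/2}.
$$

This differs from $1/(R|p_{ij}|)$ by $O(\ell/R^2)$, together with its $p$-derivatives, proving the claim.

On an interval $I$ of length $\pi$, the function $\ell$ changes by only $\pi r\varepsilon$. Direct integration gives

$$
\int_I\frac{dt}{\varepsilon R}=2\varepsilon\big(2r-\ln\ell+O(1)\big),\qquad\int_I\frac{dt}{\varepsilon R^{1+n}}\le C\varepsilon\ell^{-n}\quad(n\ge1). \tag{A3}
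$$

Summing over consecutive intervals, we find

$$
\int_0^tg\,dt'=2r\sigma+O(\ell\kappa),\qquad\int_0^t\nu\,dt'\le C\kappa,\qquad\int_0^t\frac{dt'}{\varepsilon R^3}\le\frac Cr. \tag{A4}
$$

Hamilton's equations are $\dot p=-\nabla_x\mathcal H_1$ and $\dot x=g\nabla W(p)+\nabla_p\mathcal H_1$. The left side of (9), taken on $K'$, vanishes initially. While it is at most $\eta$, the trajectories lie in the tube, and $p$ and $x/\ell$ are bounded in $C^{20}$.

The chain rule and (A2) then give $\|\dot p\|_{C^{20}}\le C\nu$, so that $\|p-q\|_{C^{20}}\le C\kappa$. It follows that

$$
\|\dot x-g\nabla W(q)\|_{C^{20}}\le C(g\kappa+\ell\nu).
$$

Integration using (A4) yields (9). Since $\kappa\le\alpha+o(1)$, we can choose $\alpha$ so that $C\kappa<\eta/2$. By continuity, (9) then holds on the whole interval.

After decreasing $\alpha$, the contraction principle shows that each $p$ within distance $d$ of $K$ has exactly one preimage $q$ with $|q-p|\le d$. This is the nearest preimage, and it has bounded derivatives in $p$ up to order 20. Differentiating (8) and using Hamilton's equations gives

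$$
\nabla\Phi=-x,\qquad\partial_t\Phi=-\mathcal H(t,-\nabla\Phi,p). \tag{A5}
$$

**Proof of (17).** Let $\bar{\mathcal H}$ be the average of $\mathcal H$ over its period $\pi$. In the tube, (A2) and (A3) give

$$
\bar{\mathcal H}=\frac{2\lambda\varepsilon}{\pi}\big[(2r-\ln\ell)W(p)+O(1)\big]. \tag{A6}
$$

The first two phase-space derivatives of $\mathcal H$ are $O(g)$, and those of $\bar{\mathcal H}$ are $O(\varepsilon r)$. In one period a trajectory moves by $O(\varepsilon r)$.

The change of $\bar{\mathcal H}$ in that period is $\int_I\{\bar{\mathcal H},\mathcal H\}dt$. If the phase-space point is held fixed, this integral equals $\pi\{\bar{\mathcal H},\bar{\mathcal H}\}=0$. Along the trajectory it is therefore $O(\varepsilon^3r^3)$. An incomplete period contributes $O(\varepsilon^2r^2)$. For $t\le\varepsilon^{-5/4}$ the total change is $o(\varepsilon)$, and (A6) gives (17).

**Proof of (16).** Let $\sigma$ be bounded, and integrate the second equation of (A5) at fixed $p\in K$. In each period, replace $-\nabla\Phi$ by the value of $2r\sigma\nabla W(p)$ at the start of that period. By (9), (A2) and (A3), this costs $O(\varepsilon\kappa)$ per period, and $o(1)$ in total.

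For planar vectors $b=O(r)$ and $k=p_{ij}$, the expression $1+|cb+sk|^2$ is a quadratic form in $(\cos t,\sin t)$. Its eigenvalues $A_1^2\ge A_2^2$ satisfy

$$
A_1=\varepsilon^{-2}|k|,\qquad A_1A_2=\varepsilon^{-2}\sqrt{|k|^2+(b\wedge k)^2},
$$

up to relative errors $O(\varepsilon^4r^2)$. The logarithmic asymptotics of the complete elliptic integral gives

$$
\int_0^\pi w(cb+sk)\,dt=\frac2{A_1}\Big[\ln\frac{4A_1}{A_2}+o(1)\Big].
$$

Each period advances $\sigma$ by $2\lambda\varepsilon$. The resulting sum has monotone terms and can be replaced by an integral:

$$
\Phi=-\sum_{i<j}\frac1{|p_{ij}|}\int_0^\sigma\ln\frac{4e^{2r}|p_{ij}|^2}{\sqrt{|p_{ij}|^2+(2r\sigma'm_{ij})^2}}\,d\sigma'+o(1).
$$

Dropping $|p_{ij}|^2$ under the root costs $O(1/r)$, because $\int_0^\infty\ln(1+u^{-2})du$ is finite. The remaining integral gives (16).

## Appendix B: The quantum error estimate

We first cut off the singularity. Let $W'$ be $W$ with each $|x_{ij}|^{-1}$ replaced by $\min(|x_{ij}|^{-1},\varepsilon^{-12})$. The two-dimensional Sobolev inequality gives the form bounds

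$$
W\le C\hat h,\qquad0\le W-W'\le\varepsilon^6\sum_{i<j}|x_{ij}|^{-3/2}\le C\varepsilon^6\hat h.
$$

Evolve $\hat S_r\psi_0$ under $\hat h+\lambda W$ and under $\hat h+\lambda W'$. By energy conservation, $\langle\hat h\rangle\le C\varepsilon^{-2}$ in both solutions. Their scalar product thus changes at a rate of at most $C\varepsilon^4$, and their distance is at most $C\varepsilon^2\sqrt t\le C\varepsilon$.

We may therefore replace the generator in (5) by the bounded operator

$$
\frac\lambda\varepsilon\sum_{i<j}(w+w_1)(\hat X_{ij}),\qquad w_1(y)=\min(|y|^{-1},\varepsilon^{-11})-w(y).
$$

Let $f=ae^{i\Phi}$ with $a=a_t$, and fix a pair $ij$. Since $\hat x=i\nabla_p$, we have $\hat X_{ij}f=e^{i\Phi}(Y+J)a$, where

$$
Y=-c(\nabla\Phi)_{ij}+sp_{ij},\qquad J=ic(\nabla_i-\nabla_j).
$$

For $u\ge0$, put

$$
P=1+u^2+|Y|^2,\qquad Q=Y\cdot J+J\cdot Y+J^2,\qquad\hat F_u=(1+u^2+\hat X_{ij}^2)^{-1}.
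$$

Multiplication by $\hat F_u^{-1}$ verifies the identity

$$
\hat F_uf=e^{i\Phi}\sum_{n<M}P^{-1}(-QP^{-1})^na+\hat F_u\,e^{i\Phi}(-QP^{-1})^Ma. \tag{B1}
$$

By (9) and (A1), on the support of $a$, the function $Y$ and its derivatives are $O(R)$. Likewise, $P^{-1}$ and its derivatives are $O((u^2+R^2)^{-1})$. Each factor $QP^{-1}$ therefore gains $R^{-1}$ at the cost of two derivatives of the amplitude. Also, $\|\hat F_u\|\le(1+u^2)^{-1}$.

Now use $w(\hat X_{ij})=\frac2\pi\int_0^\infty\hat F_u\,du$ and take $M=3$. The remainder, the term $n=2$, and the $J^2$ part of the term $n=1$ each contribute $O(R^{-3})$ in norm. The other terms give

$$
w(\hat X_{ij})f=e^{i\Phi}\Big[w(Y)+\tfrac12\big(\nabla w(Y)\cdot J+J\cdot\nabla w(Y)\big)\Big]a+O(R^{-3}). \tag{B2}
$$

Let $v=-\nabla_x\mathcal H(t,-\nabla\Phi,p)$. The amplitude in (10) obeys $\partial_ta+v\cdot\nabla a+\frac12(\nabla\cdot v)a=0$. Summing (B2) over pairs and using (A5), we obtain

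$$
\Big\|i\partial_tf-\frac\lambda\varepsilon\sum_{i<j}w(\hat X_{ij})f\Big\|\le\frac C{\varepsilon R^3}. \tag{B3}
$$

To treat $w_1$, apply (B1) twice at $u=0$, first with $M=4$ and then with $M=2$. This gives $\|\hat F_0^2f\|\le CR^{-4}$. Hölder's inequality then gives $\|\hat F_0^{3/2}f\|\le CR^{-3}$. Since $|w_1(y)|\le C|y|^{-3}$ for $|y|\ge1$, that region contributes $O(R^{-3})$.

For $|y|\le1$, use the representation in which $\hat X$ is diagonal. Its conjugate momentum is $\hat\Pi=c\hat p-\varepsilon^2\sin t\,\hat x$. As $\varepsilon^2\ell\le1$, each $\hat\Pi^bf$ with $|b|\le2$ is again $e^{i\Phi}$ times an amplitude with bounded derivatives. Sobolev's inequality in $y=X_{ij}$ on the unit disc gives

$$
\sup_{|y|\le1}\|f(y,\cdot)\|\le C\sum_{|b|\le2}\|\hat F_0^2\hat\Pi^bf\|\le CR^{-4},
$$

where the norm on the left is over the remaining coordinates. The $L^2$ norm of $w_1$ on the disc is $O(\sqrt r)$. Hence

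$$
\|w_1(\hat X_{ij})f\|\le C\big(R^{-3}+\sqrt r\,R^{-4}\big). \tag{B4}
$$

The twenty derivatives in (9) suffice for all these steps. Duhamel's formula, with (B3), (B4) and (A4), now gives

$$
\|\tilde\chi_t-f\|\le C\varepsilon+C\sqrt r\int_0^t\frac{dt'}{\varepsilon R^3}\le Cr^{-1/2},
$$

which is (10).

## Appendix C: Two particles

The centre of mass drops out of $\chi_t$. Put $\rho=x_{12}/\sqrt2$, $k=p_{12}/\sqrt2$, $\lambda'=\lambda/\sqrt2$ and $Z=|\rho|^{-1/2}$. In this appendix $\hat h$ is the relative oscillator, and $\hat H_2=\hat h+\lambda'Z^2$.

By linearity and density, we may take $\psi_0$ to have angular momentum $\pm l$, with $\tilde\psi_0$ smooth and compactly supported in $k\ne0$. In this sector $\hat h$ has eigenvalues $E_n=2n+l+1$. Its normalised eigenvectors $\phi_n$ have radial parts proportional to $|\rho|^lL_n^l(\rho^2)e^{-\rho^2/2}$.

We first compute $V_n=\|Z\phi_n\|^2$. The Laguerre identity $L_n^l=\sum_jc_jL_{n-j}^{l-1/2}$, with $c_j=4^{-j}\binom{2j}{j}$, and orthogonality give

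$$
V_n=\frac{\Gamma(n+l+\frac12)}{\Gamma(n+l+1)}\sum_{j=0}^nc_j^2\frac{d_{n-j}}{d_n},\qquad d_n=\frac{\Gamma(n+l+\frac12)}{n!}.
$$

Watson [14] proved that $\pi\sum_{j\le n}c_j^2=\ln(16n)+\gamma_E+o(1)$, where $\gamma_E$ is Euler's constant. By Stirling's formula, $d_{n-j}/d_n-1$ is $O(j/n)$ for $j\le n/2$, and $O(\sqrt{n/(n-j+1)})$ otherwise. Since $c_j^2\sim1/(\pi j)$, dominated convergence gives

$$
\pi\sum_{j=0}^nc_j^2\Big(\frac{d_{n-j}}{d_n}-1\Big)\to\int_0^1\frac{(1-u)^{l-1/2}-1}{u}\,du=-\gamma_l-\gamma_E.
$$

Therefore

$$
V_n=\frac{\ln(16n)-\gamma_l+o(1)}{\pi\sqrt n}. \tag{C1}
$$

We remove the off-diagonal elements by the resolvent and Hilbert-transform method of Mityagin and Siegl [15]. On the circle $|z-E_n|=1$, both $\|Z(\hat h-z)^{-1}Z\|$ and $\|Z(\hat h-z)^{-1}\|^2$ are at most

$$
\sum_j\frac{V_j}{|E_j-z|}\le Cn^{-1/3}.
$$

For $n\ge n_0$, the resolvent series of $\hat H_2$ therefore converges on this circle, which encloses one simple eigenvalue $E_n'$ with projector $P_n'$. Contour integration of the series gives

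$$
E_n'=E_n+\lambda'V_n+O(n^{-2/3}),\qquad P_n'\phi_n=\phi_n+\lambda'\sum_{j\ne n}\frac{\langle Z\phi_j,Z\phi_n\rangle}{2(n-j)}\phi_j+O(n^{-2/3}). \tag{C2}
$$

Define $\Omega\phi_n=P_n'\phi_n$ and $\hat H'\phi_n=E_n'\phi_n$ for $n\ge n_0$, and let both operators vanish on the other $\phi_n$. We claim that $\Omega-1$ is compact. The remainders in (C2) are square summable, so they form a Hilbert–Schmidt operator. For the explicit sum, apply Hilbert's inequality at each $\rho$ and then integrate. The matrix element of that sum between $\sum a_j\phi_j$ and $\sum b_n\phi_n$ is at most

$$
\frac\pi2\Big(\sum_jV_j|a_j|^2\Big)^{1/2}\Big(\sum_nV_n|b_n|^2\Big)^{1/2}.
$$

As $V_n\to0$, this part is compact too.

By construction, $e^{-it\hat H_2}\Omega=\Omega e^{-it\hat H'}$, and so

$$
e^{-it\hat H_2}-e^{-it\hat H'}=e^{-it\hat H_2}(1-\Omega)+(\Omega-1)e^{-it\hat H'}.
$$

Each fixed component $\langle\phi_n,\hat S_r\psi_0\rangle$ tends to zero, and $e^{-it\hat H'}$ only changes its phase. By compactness, the right side applied to $\hat S_r\psi_0$ tends to zero uniformly in $t$. Hence

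$$
\chi_t=\hat S_r^\dagger e^{-it(\hat H'-\hat h)}\hat S_r\psi_0+o(1).
$$

The operator here is a function of $\hat h_\varepsilon=\varepsilon^2\hat S_r^\dagger\hat h\hat S_r=(\hat k^2+\varepsilon^4\hat\rho^2)/2$, whose eigenvalues are $y=\varepsilon^2E_n$. For bounded $\sigma$ and for $y$ in a compact subset of $(0,\infty)$, (C1) and (C2) give

$$
t(E_n'-E_n)=\Theta(y)+o(1),\qquad\Theta(y)=\frac{\sigma}{2\sqrt y}\big[2r+\ln(8y)-\gamma_l\big].
$$

Finally, Duhamel's formula gives $\|(e^{iu\hat h_\varepsilon}-e^{iu\hat k^2/2})\psi_0\|\le C\varepsilon^4(1+|u|)^3$. By Fourier inversion, for smooth $F$ with fixed compact support,

$$
\big\|\big(F(\hat h_\varepsilon)-F(\hat k^2/2)\big)\psi_0\big\|\le C\varepsilon^4\|F\|_{C^5}.
$$

Choose $\zeta\in C_c^\infty(0,\infty)$ with $\zeta(\hat k^2/2)\psi_0=\psi_0$. Taking $F=\zeta$ allows us to restrict $y$ to the support of $\zeta$. Taking $F=\zeta e^{-i\Theta}$, whose $C^5$ norm is $O(r^5)$, then gives $\chi_t=e^{-i\Theta(\hat k^2/2)}\psi_0+o(1)$. Since $k^2/2=|p_{12}|^2/4$, this is (11).
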